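\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\ed}{\operatorname{end}}
\newcommand{\dep}{\operatorname{depth}}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fz}{\mathfrak z}
\newcommand{\bk}{\mathbf k}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\bP}{\mathbb P}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{A Shrinking Target Theorem for Zariski Dense Discrete Subgroups in Rank One}
\author{Claude}
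\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a Zariski dense discrete subgroup, of finite or infinite covolume, in a simple Lie group $G$ of real rank one. We determine the Riemannian Hausdorff dimension of the set of points of $G/\Gamma$ whose diagonal orbit hits a shrinking target infinitely often, for every target defined by a decreasing family of open subsets of the boundary. For geometrically finite $\Gamma$ we obtain an explicit Jarn\'ik--Besicovitch formula for cusp excursions in real, complex, quaternionic and octonionic hyperbolic geometry. The case of lattices corrects a formula of Zheng, including its application to Heisenberg groups.
\end{abstract}

\section{Introduction and main results}
\subsection{Introduction}
By a theorem of Jarn\'ik and Besicovitch \cite{J,Bes}, the real numbers of irrationality exponent at least $\tau\geq2$ form a set of Hausdorff dimension $2/\tau$. A good rational approximation is a deep visit of a geodesic to the cusp of the modular surface. For the unit speed geodesic flow $\{a_t\}$ and $0<\theta<1$, the theorem therefore reads
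$$\dim_H\Big\{x\in\SL(2,\mathbb R)/\SL(2,\mathbb Z):\limsup_{t\to\infty}\frac{\operatorname{dist}(a_tx,x)}t\geq\theta\Big\}=3-\theta.$$
This is the model case of the shrinking target problem of Hill and Velani \cite{HV1}.

The problem is well understood when the group acts conformally at infinity. Meli\'an and Pestana \cite{MP} treated real hyperbolic manifolds of finite volume. Hill and Velani \cite{HV2} treated geometrically finite ones, and found a phase transition governed by the rank of the cusp. Fishman, Simmons and Urba\'nski \cite[Theorem 7.1]{FSU} allowed a strongly discrete group acting on any Gromov hyperbolic space, with balls around any boundary point as targets. They expressed the dimension, for a visual metric, through the Hausdorff content of the conical limit set in these balls. See also \cite{GN}.

In the other rank one geometries the flow expands at two different rates. Visual metrics are then not Riemannian, and these results do not give the dimension in the manifold $G/\Gamma$. Zheng \cite{Z} studied the Riemannian dimension for lattices, with the cusps as target. In infinite covolume there is a further difficulty. Distinct pieces of the limit set can pile up along the strongly contracted direction, and there is no smooth invariant measure on the limit set to rule this out. Even the Riemannian dimension of the limit set is a problem about projections. Dufloux \cite{D1,D2} studied that problem in complex hyperbolic space and solved it for a class of Schottky groups.

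We compute the Riemannian dimension for all Zariski dense discrete subgroups in rank one and for boundary targets of arbitrary shape. No finiteness or genericity assumption is made. The answer is the critical exponent of a series of Hausdorff contents, as it is for random covering sets \cite{FJJS}.

The proof has three parts. First, we take a large Schottky semigroup in $\Gamma$, as in \cite{BJ}, and show that its limit measure has a nearly optimal projection from every viewpoint. To do this we compare nearby viewpoints, and find that nontrivial measures on the fibres force translation invariance of the tangent measures of the projection. The idea of exploiting fibre measures through nearby projections appears in the work of Li, Pan and Zhang \cite{LPZ} on self-affine measures, following Wu \cite{W}. They use an entropy increase theorem; our invariance argument is closer to the high entropy method \cite{EK}. We also use the projection entropy of \cite{FH}. Second, we apply this estimate to the \emph{past} of an orbit. The past then plays the role of the random parameter in the energy arguments of Kaufman and Falconer \cite{Ka,F}, in the ``thin tubes'' form of \cite{OSW}. This works for any measure on the target. Third, we iterate with almost no loss of capacity, in the spirit of \cite{PR}.

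\subsection{Main results}
Let $G$ be a connected linear simple Lie group of real rank one, $X=G/K$ its symmetric space, and $o=K$. Let $\{a_t\}$ be a one-parameter group of transvections along a geodesic through $o$, parametrized so that the simple root $\alpha$ equals $1$. We scale the metric $d$ on $X$ so that $d(a_to,o)=|t|$, and write
$$p=\dim\mathfrak g_\alpha,\qquad q=\dim\mathfrak g_{2\alpha},\qquad d_0=\dim G-p-q,\qquad \chi(s)=\max\{s,2s-p\}.$$
We identify $\partial X$ with the round sphere of diameter $1$ in $T_oX$. On $\partial X$, the Hausdorff measure $\cH^s$, the Hausdorff content $\cH^s_\infty$ and the dimension refer to the chordal distance $|x-y|$. On $G/\Gamma$ we use any Riemannian metric. The forward endpoint of $g\in G$ is
$$\ed(g)=\lim_{t\to\infty}(a_tg)^{-1}o\in\partial X.$$

Throughout, $\Gamma$ is a Zariski dense discrete subgroup of $G$, with critical exponent $\delta>0$, limit set $\Lambda$ and conical limit set $\Lambda_c$. We denote by $U$ any open subset of $G/\Gamma$ which contains a point $g\Gamma$ with $\ed(g)\in\Lambda$.

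\begin{definition}
A \emph{target} is a decreasing family $E=(E_t)_{t\geq0}$ of open subsets of $\partial X$, each meeting $\Lambda$. For $R>0$, let $\mathcal W_R(E)$ be the set of $x\in G/\Gamma$ such that
$$a_tx\in\{g\Gamma: d(go,o)<R,\ \ed(g)\in E_t\}$$
for arbitrarily large $t$. The \emph{exponent} of $E$ is
$$s(E)=\inf\Big\{s>0:\sum_{n\geq1}e^{(\delta-\chi(s))n}\,\cH^s_\infty(E_n\cap\Lambda_c)<\infty\Big\}.$$
\end{definition}

\begin{theorem}[Main theorem]\label{main}
For every $R$ larger than a constant depending only on $\Gamma$, and every target $E$,
$$\dim_H(\mathcal W_R(E)\cap U)=d_0+s(E).$$
For countably many targets $E^i$, the set $U\cap\bigcap_i\mathcal W_R(E^i)$ has dimension $d_0+\inf_is(E^i)$.
\end{theorem}

\begin{remark}
One always has $s(E)\leq s_\Gamma:=\chi^{-1}(\delta)=\min\{\delta,(\delta+p)/2\}$. By Lemma \ref{translate}, equality holds for the constant target $\partial X$, which is the situation considered in \cite{D1}. Our targets shrink only in the direction of the forward endpoint. Balls shrinking to a point of $G/\Gamma$ are not of this kind, but cusp neighbourhoods can be reduced to it.
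\end{remark}

Suppose now that $\Gamma$ is geometrically finite, and fix a parabolic point with stabilizer $P\subset\Gamma$. The horospherical group at this point is $N=\fv\oplus\fz$ in exponential coordinates, with $\dim\fv=p$ and $\dim\fz=q$. For $z\in\fz$, define $J_z:\fv\to\fv$ by $\langle J_zv,v'\rangle=\langle z,[v,v']\rangle$, using the inner product of section \ref{pre}. The orbits of $P$ in $N$ are at finite Hausdorff distance from a connected subgroup $N_P$. Let $V$ be the projection of $N_P$ to $\fv$, let $Z=N_P\cap\fz$, and put
$$k_1=\dim V,\qquad k_2=\dim Z,\qquad k_*=\dim\{tv+J_zv:t\in\mathbb R,\ v\in V,\ z\in Z\}.$$
The last set is a semialgebraic cone. Define
$$\psi(s)=\max\{s,\ 2s-k_*,\ 3s-p-k_1-k_2,\ 4s-2p-k_1-2k_2\}.$$

\begin{definition}
Let $H$ be a horoball at the parabolic point whose distinct $\Gamma$-translates are disjoint and avoid $o$. Put $\dep(y)=d(y,X\setminus\Gamma H)$. The \emph{speed} of $g\Gamma$ in this cusp is
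$$\vartheta(g\Gamma)=\limsup_{t\to\infty}\frac1t\dep\big((a_tg)^{-1}o\big).$$
\end{definition}

\begin{theorem}\label{cusp}
Let $\Gamma$ be geometrically finite and $0<\theta<1$. The sets $U\cap\{\vartheta\geq\theta\}$ and $U\cap\{\vartheta=\theta\}$ have Hausdorff dimension $d_0+s_\theta$, where $s_\theta$ is the unique positive solution of
$$(1-\theta)\chi(s)+\theta\,\psi(s)=(1-\theta)\delta.$$
\end{theorem}

\begin{remark}
For $q=0$ this is the theorem of \cite{HV2}. In complex hyperbolic space, $k_*=k_1+1$ if $Z\neq0$ and $V$ is not a complex subspace, and $k_*=k_1$ otherwise. For example, a cusp generated by one central translation gives
$$s_\theta=(1-\theta)\min\Big\{\frac\delta{1+\theta},\frac{\delta+p}2\Big\}.$$
\end{remark}

For a lattice, let $S_\beta$ be the set of $x\in G/\Gamma$ for which the injectivity radius at $a_tx$ is at least $C(x)e^{-\beta t}$ for all $t>0$, with some $C(x)>0$. These are the Diophantine points of type $\beta$ of \cite{Z}.

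\begin{theorem}\label{lattice}
Let $\Gamma$ be a non-uniform lattice, $q>0$ and $0<\beta<2$. Then
$$\dim_H(S_\beta^c\cap U)=d_0+\min\Big\{\Big(1-\frac\beta2\Big)(p+2q),\ \Big(1-\frac\beta4\Big)p+\Big(1-\frac\beta2\Big)q\Big\}.$$
\end{theorem}

For $n\geq2$, consider the Heisenberg group $\{(\zeta,w)\in\mathbb C^{n-1}\times\mathbb C:2\Re w=|\zeta|^2\}$ with its Cygan distance $d_{\rm Cyg}$. The height $h(r)$ of a point $r$ with coordinates in $\mathbb Q(i)$ is the least $|b|$ with $0\neq b\in\mathbb Z[i]$ and $br\in\mathbb Z[i]^n$. The approximation exponent of $x$ is the supremum of the $\tau$ for which $d_{\rm Cyg}(x,r)<h(r)^{-\tau}$ has infinitely many solutions $r$.

\begin{theorem}\label{heis}
For $\tau>1$, the points of approximation exponent at least $\tau$, and those of exponent exactly $\tau$, form sets of Riemannian Hausdorff dimension
$$\min\Big\{\frac{2n}\tau,\ n-1+\frac n\tau\Big\}.$$
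\end{theorem}

\begin{remark}
Theorems 1.1 and 1.3 of the arXiv version of \cite{Z} state that the second term of each minimum is the dimension in the whole range. This fails for $\beta>4q/(p+2q)$ and for $\tau>n/(n-1)$. Indeed, the boxes of \cite[section 7]{Z}, if they are not subdivided, already give the first term as an upper bound.
\end{remark}

Section \ref{pre} collects known facts, and section \ref{re} moves the problem to $\partial X$. Section \ref{aux} contains the geometric lemmas and the Schottky semigroup. We prove the projection estimate in section \ref{tubes}, and use it to construct measures in section \ref{meas}. The theorems are proved in sections \ref{pf1}, \ref{pf2} and \ref{pf3}.

\section{Notation and prerequisites}\label{pre}
The notation $A\ll B$ means $A\leq CB$ for a constant $C$, and $A\sim B$ means $A\ll B\ll A$. Balls $B(y,r)$ are closed. We put $|g|=d(go,o)$.

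\medskip\noindent\textbf{Coordinates.} We use the model of \cite{CDKR}. The group $N=\fv\oplus\fz$ has the product $(v,z)(v',z')=(v+v',z+z'+\frac12[v,v'])$, and an inner product for which $|J_zv|=|z||v|$. We write $h=(v(h),z(h))$ and $\|(v,z)\|=(|v|^4/16+|z|^2)^{1/4}$. The boundary is $N\cup\{\infty\}$. On compact subsets of $N$, the chordal distance is equivalent to the Euclidean one, and the $K$-invariant visual distance is equivalent to the Cygan distance $\|h^{-1}h'\|$.

The isometries of $X$ fixing $\infty$ are the products $nm\Delta_\lambda$. Here $n\in N$ acts by left translation, $m$ fixes $o$ and is an orthogonal automorphism preserving $\fv$ and $\fz$, and $\Delta_\lambda(v,z)=(\lambda v,\lambda^2z)$. The dilation $\Delta_\lambda$ moves $o$ by $|\log\lambda|$ along the geodesic joining $0$ and $\infty$. The geodesic symmetry at $o$ exchanges $0$ and $\infty$ and is given by
\begin{equation}\label{inv}
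\iota(v,z)=\|(v,z)\|^{-4}\Big(\big(J_z-\tfrac14|v|^2\big)v,\,-z\Big).
\end{equation}
Thus $|v(\iota h)|=|v(h)|/\|h\|^2$, $|z(\iota h)|\leq\|h\|^{-2}$ and $\iota=\Delta_\lambda\iota\Delta_\lambda$. All isometries preserve the horizontal distribution, which on $N$ consists of the left translates of $\fv$.

Fix disjoint closed balls $U^+,U^-\subset\partial X$ centred in $\Lambda$. For $\xi\in\partial X$ choose $\bk_\xi\in K$ with $\bk_\xi\infty=\xi$, depending smoothly on $\xi$ near $U^+\cup U^-$. The \emph{projection from $\xi$} is
$$\pi_\xi:\partial X\setminus\{\xi\}\to\fv,\qquad \pi_\xi x=v(\bk_\xi^{-1}x).$$
For an isometry $g$ we can write $\bk_\xi^{-1}g\bk_{g^{-1}\xi}=nm\Delta_\lambda$. Hence
\begin{equation}\label{equi}
\pi_\xi\circ g=A_{g,\xi}\circ\pi_{g^{-1}\xi},
\end{equation}
where $A_{g,\xi}$ is a similarity of $\fv$ of ratio $\lambda=\lambda(g,\xi)$.

\medskip\noindent\textbf{Shadows.} Let $O_R(g)$ be the open set of $x\in\partial X$ such that the ray $[o,x)$ passes at distance less than $R$ from $go$. A point is conical if, for some $R$, it lies in $O_R(\gamma)$ for infinitely many $\gamma\in\Gamma$. Let $g^\pm$ be the endpoint of the ray from $o$ through $g^{\pm1}o$; if $go=o$, take any $g^\pm\in U^\pm$. The following facts are standard.
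\begin{enumerate}
\item[(S1)] The visual and chordal diameters of $O_R(g)$ are $\ll_Re^{-|g|}$.
\item[(S2)] Given $R$, the set $g^{-1}O_R(g)$ stays away from $g^-$ by a fixed distance once $|g|$ is large. Given $c>0$, there is $R$ such that $g$ maps the complement of $B(g^-,c)$ into $O_R(g)$.
\item[(S3)] If an open set $\Omega$ meets $\Lambda$, there are $c>0$ and a finite subset of $\Gamma$ such that each ball of radius $c$ is mapped into $\Omega$ by one of its elements.
\end{enumerate}
The last fact holds by compactness, since every $\Gamma$-orbit in $\partial X$ meets $\Omega$.

We call $\gamma$ \emph{admissible} if $\gamma^-\in U^-$. For fixed $f$ we have $|(\gamma f^{-1})^--f\gamma^-|\to0$ as $|\gamma|\to\infty$. So (S3) gives:
\begin{enumerate}
\item[(S4)] For every $x\in\Lambda_c$ there is an integer $R$ such that $x\in O_R(\gamma)$ for infinitely many admissible $\gamma\in\Gamma$. We denote the least one by $R(x)$.
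\end{enumerate}

We quote two further results.

\begin{theorem}[{\cite[Theorems 8.8 and 2.19]{M}}]\label{gmt}
The following hold in $\mathbb R^d$, with constants depending only on $d$.
\begin{enumerate}
\item A Borel set $Y$ with $\cH^s_\infty(Y)>0$ contains the compact support of a probability measure $\nu$ with $\nu(B(y,r))\ll r^s/\cH^s_\infty(Y)$ for all $y,r$.
\item If $\nu'\leq\nu$ are measures of mass at most $1$, then the set of $y$ with $\nu(B(y,r))>A\nu'(B(y,r))$ for some $r$ has $\nu'$-measure $\ll1/A$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{AX,Bow}]\label{par}
Let $\Gamma$ be geometrically finite, and let $\infty$ be a parabolic point with stabilizer $P$. There is a connected subgroup $N_P\subset N$ such that $P\cdot0$, $\Lambda\setminus\{\infty\}$ and $N_P$ are at finite Hausdorff distance from each other for the Cygan distance. The group $P$ acts by Cygan isometries, and it acts cocompactly on the set of points of $\partial H$ within any given distance of the convex hull of $\Lambda$.
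\end{theorem}

\section{Reductions}\label{re}
For a target $E$ put
$$W^j_R(E)=\bigcup_{\gamma\in\Gamma,\ |\gamma|\geq j}O_R(\gamma)\cap\gamma E_{|\gamma|},\qquad W_R(E)=\bigcap_{j\geq1}W^j_R(E).$$
The sets $W_R^j(E)$ are open, and $W_R(E)\subset\Lambda_c$.

\begin{theorem}\label{bdry}
\begin{enumerate}
\item For all $R$ and $E$ we have $\dim_HW_R(E)\leq s(E)$.
\item There is $R_0$ with the following property. Let $\Omega\subset\partial X$ be an open set meeting $\Lambda$, and let $E^1,E^2,\dots$ be targets. Then $\Omega\cap\bigcap_iW_{R_0}(E^i)$ is nonempty. It has positive $\cH^s$-measure whenever $0<s<s(E^i)$ for every $i$.
\end{enumerate}
\end{theorem}

This implies Theorem \ref{main}. A hit of $g\Gamma$ at time $t$ means that, for some $\gamma\in\Gamma$, the point $(a_tg)^{-1}o$ is within $R$ of $\gamma o$ and $\ed(g)\in\gamma E_t$. For $g$ in a bounded set we then have $t=|\gamma|+O(1)$. Moreover the distance between the geodesic $(a_tg)^{-1}o$ and the ray $[o,\ed(g))$ tends to zero near $\ed(g)$. So, for such $g$ and a suitable integer $C$,
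$$\ed(g)\in W_{R-1}\big((E_{t+C})_t\big)\ \Longrightarrow\ g\Gamma\in\mathcal W_R(E)\ \Longrightarrow\ \ed(g)\in W_{R+1}\big((E_{\max\{t-C,0\}})_t\big).$$
These shifts of time do not change $s(E)$. Finally, $\ed:G\to\partial X$ is a smooth fibration with fibres of dimension $d_0$, and taking the product with a ball of $\mathbb R^{d_0}$ adds $d_0$ to the Hausdorff dimension.

\section{Some auxiliary results in Lie groups}\label{aux}

\begin{lemma}\label{cartan}
Let $g\in G$, and let $Y\subset\partial X$ be at distance at least $c>0$ from $g^-$. With constants depending on $c$ and $s$, we have
\begin{equation}\label{dist1}
|gx-gy|\sim e^{-|g|}|\pi_{g^-}x-\pi_{g^-}y|+e^{-2|g|}|x-y|\qquad(x,y\in Y)
\end{equation}
and $\cH^s_\infty(gY)\ll e^{-\chi(s)|g|}\cH^s_\infty(Y)$.
\end{lemma}
\begin{proof}
The Cartan decomposition gives $g=k\Delta_\lambda\bk_{g^-}^{-1}$ with $k\in K$ and $\lambda=e^{-|g|}$. The set $\bk_{g^-}^{-1}Y$ lies in a fixed compact subset of $N$, which proves (\ref{dist1}). The map $\Delta_\lambda$ sends a set of diameter $r$ into a box with $p$ sides $O(\lambda r)$ and $q$ sides $O(\lambda^2r)$. We can cover this box by one ball of radius $O(\lambda r)$, or by $O(\lambda^{-p})$ balls of radius $\lambda^2r$.
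\end{proof}

Let $\mathcal S$ be the semigroup of $w\in\Gamma$ with $wU^+\subset U^+$ and $w^{-1}U^-\subset U^-$. Each statement about $\mathcal S$ has a counterpart for the inverses, with $U^+$ and $U^-$ exchanged.

\begin{lemma}\label{semi}
For $w\in\mathcal S$ and $\xi\in U^-$ we have $\lambda:=\lambda(w,\xi)\sim e^{-|w|}$ and
\begin{equation}\label{dist2}
|wx-wy|\sim\lambda|\pi_{w^{-1}\xi}x-\pi_{w^{-1}\xi}y|+\lambda^2|x-y|\qquad(x,y\in U^+).
\end{equation}
There is $R_1$ such that $\gamma wU^+\subset O_{R_1}(\gamma w)$ for all admissible $\gamma$ and all $w\in\mathcal S$. The constants depend only on $U^\pm$.
\end{lemma}
\begin{proof}
Put $\xi'=w^{-1}\xi$. The map $\bk_\xi^{-1}w\bk_{\xi'}=nm\Delta_\lambda$ sends $\bk_{\xi'}^{-1}U^+$ into $\bk_\xi^{-1}U^+$. Both sets lie in a fixed compact subset of $N$, and the first contains a ball of fixed radius. Hence $\lambda\ll1$ and $n$ is bounded. This gives $\lambda\sim e^{-|w|}$ and (\ref{dist2}).

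Now take $\xi=\gamma^-$ and $\gamma=k\Delta_{\lambda_0}\bk_\xi^{-1}$ with $\lambda_0\leq1$. Then $\gamma w=b\Delta_{\lambda_0\lambda}\bk_{\xi'}^{-1}$, where $b=k\Delta_{\lambda_0}n\Delta_{\lambda_0}^{-1}m$ is bounded. By (S2), $\Delta_{\lambda_0\lambda}\bk_{\xi'}^{-1}U^+\subset O_R(\Delta_{\lambda_0\lambda})$ for a fixed $R$. Applying $b$ increases $R$ by at most $|b|$.
\end{proof}

The next inequality exchanges the viewpoint with the point being viewed. In complex hyperbolic space it is a quantitative form of the fact that two points lie on exactly one chain.

\begin{lemma}\label{sym}
If $x,y$ are at distance at least $c>0$ from $\xi,\xi'$, then
$$|x-y|\,|\pi_x\xi-\pi_x\xi'|\ll_c|\pi_\xi x-\pi_\xi y|+|\pi_{\xi'}x-\pi_{\xi'}y|.$$
\end{lemma}
\begin{proof}
All terms are $K$-invariant. So we may assume that $x=\infty$, $y=h\in N$, and that $\xi=n$ and $\xi'=n'$ lie in a fixed compact subset of $N$. Then $\|n^{-1}h\|\sim\|n'^{-1}h\|\sim L:=1+\|h\|$. The isometry $\iota n^{-1}$ lies in a compact set, and it sends $\xi$ to $\infty$ and $x$ to $0$. By (\ref{inv}) and (\ref{equi}),
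$$|\pi_\xi x-\pi_\xi y|\sim L^{-2}|v(h)-v(n)|,\qquad|x-y|\ll L^{-2}\big(1+|v(h)-v(n)|\big).$$
The same holds for $\xi'$ and $n'$. The number $|\pi_x\xi-\pi_x\xi'|=|v(n)-v(n')|$ is bounded, and it is at most $|v(h)-v(n)|+|v(h)-v(n')|$. Multiplying gives the result.
\end{proof}

\begin{lemma}\label{span}
For some $l$ there are disjoint closed balls $U_1^\pm,\dots,U^\pm_l\subset\operatorname{int}U^\pm$, centred in $\Lambda$, such that for all $x\in U^\mp$ and $\zeta_i\in U_i^\pm$ the points $\pi_x\zeta_1,\dots,\pi_x\zeta_l$ affinely span $\fv$.
\end{lemma}
\begin{proof}
The Zariski closure of $\Lambda$ in the irreducible real variety $\partial X$ is $\Gamma$-invariant, so it equals $\partial X$. Finitely many $\Gamma$-translates of $\Lambda\cap\operatorname{int}U^\pm$ cover $\Lambda$, so this set is also Zariski dense. The map $\pi_x$ is rational and onto. Hence, for each $x\in U^\mp$, some $p+1$ points of $\Lambda\cap\operatorname{int}U^\pm$ have affinely independent images. This condition is open in $x$ and in the points, and we conclude by compactness of $U^\mp$.
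\end{proof}

\begin{proposition}\label{schottky}
Let $0<\eps<1/4$. There are arbitrarily large $T$ and finite sets $S\subset\mathcal S$ such that
\begin{enumerate}
\item $|S|\geq e^{(1-\eps)\delta T}$ and $|g|\leq T$ for $g\in S$;
\item the ratios $\lambda(g,\xi)$ and $\lambda(g^{-1},x)$ lie in $[e^{-T},e^{-(1-\eps)T}]$ for $g\in S$, $\xi\in U^-$, $x\in U^+$;
\item the sets $gU^+$ $(g\in S)$ are pairwise disjoint, and so are the sets $g^{-1}U^-$;
\item for $1\leq i\leq l$ there is $b_i\in S$ with $b_iU^+\subset U_i^+$ and $b_i^{-1}U^-\subset U_i^-$.
\end{enumerate}
\end{proposition}
\begin{proof}
For infinitely many $n$, at least $e^{(1-\eps/3)\delta n}$ elements $\gamma\in\Gamma$ satisfy $n\leq|\gamma|<n+1$. Let $c$ be given by (S3) for the interiors of all the $U_i^\pm$. For large $n$, such a $\gamma$ maps the complement of $B(\gamma^-,c)$ into $B(\gamma^+,c)$. Given $i$, choose $f_\pm$ in a fixed finite subset of $\Gamma$ with $f_\pm B(\gamma^\pm,c)\subset U_i^\pm$. Then $g=f_+\gamma f_-^{-1}$ maps the complement of $U_i^-$ into $U_i^+$. Hence $g^{-1}$ maps the complement of $U_i^+$ into $U_i^-$. In particular $g\in\mathcal S$, and $|g|=n+O(1)$.

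For $i=1$ we obtain $\gg e^{(1-\eps/3)\delta n}$ distinct elements $g$. If $gU^+$ meets $g'U^+$, then $O_{R_1}(g)$ meets $O_{R_1}(g')$, so $d(go,g'o)=O(1)$. By discreteness this happens for boundedly many $g'$. The same applies to the inverses. Thus a fixed proportion of these elements satisfies (3). We add one element for each $i\geq2$ and take $T=n/(1-\eps/3)$. For large $n$, property (1) is clear and (2) follows from Lemma \ref{semi}.
\end{proof}

\section{Counting words in tubes}\label{tubes}
In this section and the next we fix $\eps,T,S$ as in Proposition \ref{schottky}, with $\eps T\min\{p,\delta\}\geq3$. Constants may depend on them. Put
$$\sigma=(1-2\eps)\min\{p,\delta\}.$$
Let $g_1,g_2,\dots$ be independent and uniform in $S$. Let $\mu=\mu^+$ be the law of the point $\bigcap_kg_1\cdots g_kU^+$, and $\mu^-$ the law of $\bigcap_kg_1^{-1}\cdots g_k^{-1}U^-$. Their supports $\Lambda^\pm$ are homeomorphic to $S^{\mathbb N}$ and lie in $\Lambda_c$. For $x\in\Lambda^+$ we write $g(x)$ for its first letter, and for $\xi\in U^-$ we set
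$$\cT(\xi,x)=(g(x)^{-1}\xi,g(x)^{-1}x),\qquad B_\xi(x,r)=\{y\in\Lambda^+:|\pi_\xi y-\pi_\xi x|\leq r\}.$$
On $\Lambda^-\times\Lambda^+$ with the measure $\bP=\mu^-\otimes\mu^+$, the map $\cT$ is the two-sided Bernoulli shift. Let $\mu_{\xi,x}$ be the conditional measure of $\mu$ on the fibre of $\pi_\xi$ through $x$. It is defined $\bP$-almost everywhere, by disintegrating $\bP$ over $(\xi,\pi_\xi x)$.

\begin{lemma}\label{rigid}
Suppose that $\mu_{\xi,x}$ is almost surely not a point mass. Then for all $L>1$ and $\eta\in(0,1)$,
$$\lim_{r\to0}\bP\big\{\mu(B_\xi(x,Lr))\geq(L^p-\eta)\mu(B_\xi(x,r))\big\}=1.$$
\end{lemma}
\begin{proof}
\emph{Step 1: a set of large measure.} Fix $\kappa>0$ and a countable dense set of functions $\varphi\in C(\Lambda^+)$. We apply the Lebesgue differentiation theorem to the measures $\pi_\xi\mu$, and then the theorems of Egorov and Lusin. This gives a compact set $\cK$ with $\bP(\cK)>1-\kappa$ and the following properties. On $\cK$, the measure $\mu_{\xi,x}$ depends continuously on $(\xi,x)$, is supported on the fibre through $x$, and is not a point mass. For each $\xi$ occurring in $\cK$, the measures $\mu_{\xi,y}$ disintegrate $\mu$. For each $\varphi$,
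\begin{equation}\label{leb}
\frac1{\mu(B_\xi(x,r))}\int_{B_\xi(x,r)}|\mu_{\xi,y}(\varphi)-\mu_{\xi,x}(\varphi)|\,d\mu(y)\to0\quad(r\to0)
\end{equation}
uniformly on $\cK$.

Given a small $r$ and $\xi\in\Lambda^-$, write $\xi=u\zeta$, where $u$ is the shortest initial word of $\xi$ with $e^{-|u|}\leq r$. Put $\xi^i=ub_i^{-1}\zeta$ for $1\leq i\leq l$. Then $e^{-|u|}\sim r$ and $|\xi^i-\xi|\ll r$. The image of $\mu^-$ under $\xi\mapsto\xi^i$ is at most $|S|\mu^-$. Let $\cK_r$ be the set of $(\xi,x)\in\cK$ such that $(\xi^i,x)\in\cK$ for all $i$, and
\begin{equation}\label{doub}
\mu(B_\xi(x,2^jr))\leq\kappa^{-1}2^{(p+1)j}\mu(B_\xi(x,r))\quad\text{for all }j\geq0.
\end{equation}
Every probability measure $\nu$ on $\fv$ satisfies $\int\nu(B(v,2^jr))/\nu(B(v,r))\,d\nu(v)\ll2^{pj}$, by Fubini's theorem and a covering by balls of radius $r/2$. Markov's inequality therefore gives $\bP(\cK_r)\geq1-O(\kappa)$.

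\emph{Step 2: tangent measures.} Take $r_n\to0$ and $(\xi_n,x_n)\in\cK_{r_n}$, and put $\xi_n^0=\xi_n$. For $0\leq i\leq l$, let $M_n^i$ be the image of $\mu/\mu(B_{\xi_n}(x_n,r_n))$ under
$$y\mapsto\big(r_n^{-1}(\pi_{\xi_n^i}y-\pi_{\xi_n^i}x_n),\,y\big)\in\fv\times\Lambda^+.$$
For different $i$ these maps differ by a bounded amount. So by (\ref{doub}) all the $M_n^i$ are uniformly bounded on compact sets. We pass to a subsequence along which they converge vaguely, $(\xi_n,x_n)\to(\xi,x)\in\cK$, and $(\xi_n^i-\xi_n)/r_n\to e_i\in T_\xi\partial X$. Note that $|e_i|\ll1$.

In the integral of $f(v)\varphi(y)$ against $M_n^i$, with $f\in C_c(\fv)$, we may replace $\varphi(y)$ by $\mu_{\xi_n^i,y}(\varphi)$. Hence (\ref{leb}) and the continuity on $\cK$ show that the limits are products,
$$M_n^i\to\mathfrak m_i\otimes\mu_{\xi,x}.$$
The Radon measure $\mathfrak m_0$ gives mass at least $1$ to the unit ball.

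Let $\Phi_{y,y'}$ be the differential at $\xi$ of the map $\zeta\mapsto\pi_\zeta y-\pi_\zeta y'$. By Taylor's formula,
$$r_n^{-1}(\pi_{\xi_n^i}y-\pi_{\xi_n^i}x_n)=r_n^{-1}(\pi_{\xi_n}y-\pi_{\xi_n}x_n)+\Phi_{y,x}e_i+o(1)$$
uniformly in $y$. So $\mathfrak m_i\otimes\mu_{\xi,x}$ is the image of $\mathfrak m_0\otimes\mu_{\xi,x}$ under $(v,y)\mapsto(v+\Phi_{y,x}e_i,y)$. It follows that, for $\mu_{\xi,x}$-almost every $y$ and all $i$, the translate of $\mathfrak m_0$ by $\Phi_{y,x}e_i$ equals $\mathfrak m_i$. Choose two distinct such points $y,y'$ in the fibre. Then $\mathfrak m_0$ is invariant under translation by each of the vectors $\Phi_{y,y'}e_i$.

\emph{Step 3: these vectors span $\fv$.} Since $\pi_\xi y=\pi_\xi y'$, letting $\xi'\to\xi$ in Lemma \ref{sym} gives
$$|y-y'|\,|(d_\xi\pi_y)e|\ll|\Phi_{y,y'}e|\qquad(e\in T_\xi\partial X).$$
Thus $d_\xi\pi_y$ factors linearly through $\Phi_{y,y'}$, and it is enough to show that the vectors $(d_\xi\pi_y)e_i$ span $\fv$. Write $\xi_n^i=u_nb_i^{-1}\zeta_n$. By (\ref{equi}), the points $\pi_y\xi_n^i$ $(1\leq i\leq l)$ are the images of the points $\pi_{u_n^{-1}y}(b_i^{-1}\zeta_n)$ under one similarity of ratio $\sim r_n$. Here $u_n^{-1}y\in U^+$ and $b_i^{-1}\zeta_n\in U_i^-$. By Lemma \ref{span} and compactness, the limits
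$$\lim_nr_n^{-1}(\pi_y\xi_n^i-\pi_y\xi_n^1)=(d_\xi\pi_y)(e_i-e_1)$$
span $\fv$.

\emph{Step 4: conclusion.} The nonzero measure $\mathfrak m_0$ is invariant under a lattice of $\fv$ with a fundamental domain of diameter at most $C$, where $C$ does not depend on the sequence. We count fundamental domains. For $R>C$, the mass of the open ball of radius $LR$ about $0$ is at least $((LR-C)/(R+C))^p$ times that of the closed ball of radius $R$. Fix $R$ for which this factor exceeds $L^p-\eta$. Since the sequence in Step 2 was arbitrary, we get
$$\mu(B_\xi(x,LRr))\geq(L^p-\eta)\mu(B_\xi(x,Rr))$$
for all small $r$ and all $(\xi,x)\in\cK_r$. Letting $\kappa\to0$ proves the lemma.
\end{proof}

\begin{lemma}\label{entropy}
The entropy $\mathsf h=-\int\log\mu_{\xi,x}(g(x)U^+)\,d\bP$ satisfies $\log|S|-\mathsf h\geq\sigma T+3$.
\end{lemma}
\begin{proof}
By (\ref{equi}), the measure $\mu_{\cT(\xi,x)}$ is almost surely the normalized image of $\mu_{\xi,x}|_{g(x)U^+}$ under $g(x)^{-1}$. So the set where $\mu_{\xi,x}$ is a point mass is forward invariant, and it has measure $0$ or $1$. If it has measure $1$, then $\mathsf h=0$ and $\log|S|-\mathsf h\geq(1-\eps)\delta T$.

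Otherwise put $L=e^{(1-\eps)T}$. With $(\xi',x')=\cT(\xi,x)$, formula (\ref{equi}) gives
$$\mu(B_\xi(x,r)\cap g(x)U^+)\geq|S|^{-1}\mu(B_{\xi'}(x',Lr)).$$
The function $\log\mu(B_\xi(x,r))$ is integrable, because $\int\mu(B_\xi(x,r))^{-1}d\mu(x)\ll r^{-p}$. By the invariance of $\bP$,
$$-\int\log\frac{\mu(B_\xi(x,r)\cap g(x)U^+)}{\mu(B_\xi(x,r))}\,d\bP\leq\log|S|-\int\log\frac{\mu(B_\xi(x,Lr))}{\mu(B_\xi(x,r))}\,d\bP.$$
Let $r\to0$. By Lebesgue differentiation and Fatou's lemma, the lower limit of the left side is at least $\mathsf h$. The last integrand is nonnegative, so by Lemma \ref{rigid} the lower limit of its integral is at least $p\log L$. Hence $\log|S|-\mathsf h\geq(1-\eps)pT$. In both cases the claim follows from the choice of $T$.
\end{proof}

We now turn this average bound into one that holds from every viewpoint.

\begin{proposition}\label{thin}
There are $c>0$ and Borel functions $Q^\pm:U^\mp\times\Lambda^\pm\to[1,\infty]$ such that, for all $\xi\in U^\mp$, $A\geq1$, $v\in\fv$ and $r>0$,
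\begin{align}
\mu^\pm\{y:Q^\pm(\xi,y)>A\}&\ll A^{-c},\label{tail}\\
\mu^\pm\{y:Q^\pm(\xi,y)\leq A,\ |\pi_\xi y-v|\leq r\}&\ll Ar^\sigma.\label{tube}
\end{align}
\end{proposition}
\begin{proof}
By symmetry it suffices to treat $\mu^+$. The probability vector $\big(\frac12\mu_{\xi,x}(gU^+)+\frac1{2|S|}\big)_{g\in S}$ is a measurable function of $(\xi,\pi_\xi x)$. We approximate it in measure by a continuous function $(\omega_g)_{g\in S}$ on $U^-\times\fv$, whose values are probability vectors with entries at least $1/(2|S|)$. Since $\log2<1$, we can arrange that the continuous function
$$\mathcal I(\xi,x)=-\log\omega_{g(x)}(\xi,\pi_\xi x)$$
on $U^-\times\Lambda^+$ satisfies $\int\mathcal I\,d\bP\leq\mathsf h+1$.

Call $m\geq1$ \emph{bad} for $(\xi,y)$ if $\sum_{k<m}\mathcal I(\cT^k(\xi,y))>(\mathsf h+2)m$. By uniform continuity there is $j$ such that, for $k\geq j$ and all $\xi$, the $k$-th term is within $1/4$ of a fixed function of the letters $g_{k-j+1},\dots,g_{k+j}$ of $y$. The mean of this function is at most $\mathsf h+5/4$. We apply Hoeffding's inequality along each residue class modulo $2j$. It shows that the $\mu$-probability that $m$ is bad decays exponentially in $m$, uniformly in $\xi$. Let $m_0(\xi,y)$ be the supremum of the bad $m$, or $0$ if there is none. Then $Q^+=e^{\sigma Tm_0}$ satisfies (\ref{tail}).

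Fix $\xi$, $v$ and $m$. For a word $w=g_1\cdots g_m$ with initial words $w_k=g_1\cdots g_k$, put
$$\Pi(w)=\prod_{k<m}\omega_{g_{k+1}}\big(w_k^{-1}\xi,\,A_{w_k,\xi}^{-1}v\big).$$
Summing over $g_m$, then over $g_{m-1}$, and so on, gives $\sum_w\Pi(w)=1$. Suppose that $y\in w\Lambda^+$ and $|\pi_\xi y-v|\leq r_0e^{-Tm}$. By (\ref{equi}), the point $A_{w_k,\xi}^{-1}v$ is within $r_0$ of $\pi_{w_k^{-1}\xi}(w_k^{-1}y)$ for each $k<m$. If the constant $r_0$ is small enough, then
$$-\log\Pi(w)\leq m+\sum_{k<m}\mathcal I(\cT^k(\xi,y)).$$
If $m$ is not bad for $(\xi,y)$, this gives $\Pi(w)\geq e^{-(\mathsf h+3)m}$. At most $e^{(\mathsf h+3)m}$ words have this property. By Lemma \ref{entropy},
$$\mu\{y:m_0(\xi,y)<m,\ |\pi_\xi y-v|\leq r_0e^{-Tm}\}\leq|S|^{-m}e^{(\mathsf h+3)m}\leq e^{-\sigma Tm}.$$
Given $r$, let $m$ be the largest integer with $r\leq r_0e^{-Tm}$. If $e^{\sigma Tm}>A$, the last display gives (\ref{tube}). Otherwise $Ar^\sigma\gg1$ and (\ref{tube}) is trivial.
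\end{proof}

\section{Measures on approximable points}\label{meas}
\subsection{Preliminaries}
For a probability measure $\nu$ on $\partial X$ and $s>0$, put
$$\mathcal U_s\nu(x)=\int\frac{d\nu(y)}{|x-y|^s},\qquad I_s(\nu)=\int\mathcal U_s\nu\,d\nu,\qquad\mathcal C_s(\nu)=\int\frac{d\nu}{1+\mathcal U_s\nu}.$$

\begin{definition}
A family of probability measures is \emph{$s$-tight} if for every $\eta>0$ there is $A$ such that each member dominates a measure $\nu'$ of mass at least $1-\eta$ with $\nu'(B(y,r))\leq Ar^s$ for all $y,r$. We use the same term for a single measure.
\end{definition}

Tightness is preserved by lowering $s$, by a fixed diffeomorphism, and by fixed finite convex combinations. The restriction of $\nu$ to $\{\mathcal U_s\nu\leq A\}$ gives mass at most $A(2r)^s$ to every ball of radius $r$. So a family is $s$-tight if $\nu\{\mathcal U_s\nu>A\}\to0$ uniformly as $A\to\infty$. For the same reason, $\mathcal C_s(\nu)>0$ implies $\cH^s(\operatorname{supp}\nu)>0$.

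\begin{lemma}\label{cap}
The functional $\mathcal C_s$ is weakly upper semicontinuous. If $s'>s$ and an $s'$-tight sequence $\nu_k$ converges weakly to $\nu$, then $\mathcal C_s(\nu_k)>0$ and $\mathcal C_s(\nu_k)\to\mathcal C_s(\nu)$.
\end{lemma}
\begin{proof}
Define $\mathcal U_s^\rho$ and $\mathcal C_s^\rho$ using the kernel $\max\{|x-y|,\rho\}^{-s}$. The functionals $\mathcal C_s^\rho$ are continuous and decrease to $\mathcal C_s$ as $\rho\to0$. This proves the first claim.

By tightness and Theorem \ref{gmt}(2), for each $\eta$ there is $A$ such that, for all $x$ outside a set of $\nu_k$-measure $\eta$, we have $\nu_k(B(x,r))\leq Ar^{s'}$ for all $r$. At such points $\mathcal U_s\nu_k-\mathcal U_s^\rho\nu_k\ll A\rho^{s'-s}$. So $\mathcal C_s(\nu_k)>0$, and $\mathcal C_s^\rho(\nu_k)\to\mathcal C_s(\nu_k)$ uniformly in $k$. The second claim follows.
\end{proof}

In the rest of this section $0<s<s'<s_\Gamma$, and $\eps$ is so small that
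\begin{equation}\label{small}
(1-\eps)\delta+\sigma-\eps\geq2s',\qquad\eps(\delta+2p+1)<s'-s.
\end{equation}
This is possible because $2s_\Gamma=\delta+\min\{p,\delta\}$.

\subsection{Replacing points by copies of $\mu$}

\begin{lemma}\label{translate}
Let $\eta>0$, let $\gamma$ be admissible, and put $\ell=\lfloor|\gamma|\rfloor$. There is a measure $\mu_\gamma\leq\gamma\mu$ of mass at least $1-\eta$ such that, for $r\leq e^{-\ell}$ and $\rho=\max\{r,e^{-2\ell}\}$,
$$\mu_\gamma(B(y,r))\ll_\eta(\rho e^\ell)^\sigma(r/\rho)^{s'}.$$
In particular $\gamma\mu$ is $s'$-tight.
\end{lemma}
\begin{proof}
Put $\xi=\gamma^-$. Let $Y$ be the set of $x\in\Lambda^+$ with $Q^+(\cT^k(\xi,x))\leq Ae^{\eps Tk}$ for all $k\geq0$. Conditioning on the first $k$ letters and using (\ref{tail}), we see that $\mu(Y)\geq1-\eta$ for a large $A=A(\eta)$. Put $\mu_\gamma=\gamma(\mu|_Y)$.

For a word $w$ of length $k$ and $x,x'\in U^+$, formulas (\ref{equi}) and (\ref{dist1}) give
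$$|\gamma wx-\gamma wx'|\gg e^{-\ell-Tk}|\pi_{w^{-1}\xi}x-\pi_{w^{-1}\xi}x'|.$$
Hence, by (\ref{tube}),
$$\mu_\gamma(B(y,r)\cap\gamma wU^+)\ll A|S|^{-k}e^{\eps Tk}(re^{\ell+Tk})^\sigma.$$
The case $k=0$ proves the lemma for $r\geq e^{-2\ell}$.

Let $r<e^{-2\ell}$. By (\ref{dist1}) and (\ref{dist2}), the sets $\gamma wU^+$ for distinct words of length $k$ are at distance $\gg e^{-2\ell-2Tk}$ from each other. So there is $k\geq0$ with $e^{-2\ell-2Tk}\sim r$ such that $B(y,r)$ meets at most one of them. Then (\ref{small}) gives
$$\mu_\gamma(B(y,r))\ll Ae^{-\sigma\ell}e^{-((1-\eps)\delta+\sigma-\eps)Tk}\ll Ae^{-\sigma\ell}(re^{2\ell})^{s'},$$
as required.
\end{proof}

\begin{proposition}\label{smear}
Let $\nu$ be a finite measure on $\partial X$ with $\nu(B(y,r))\leq Ar^{s'}$ for all $y,r$. Let $x\mapsto\gamma(x)$ be a Borel choice of admissible elements with $x\in O_R(\gamma(x))$ for $\nu$-almost every $x$. Then for each $\eta>0$ there is a measure
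$$\nu'\leq\int\gamma(x)\mu\,d\nu(x)$$
of mass at least $(1-\eta)\nu(\partial X)$ with $\nu'(B(y,r))\ll_{\eta,R}Ar^s$ for all $y,r$.
\end{proposition}
\begin{proof}
Take $\nu'=\int\mu_{\gamma(x)}d\nu(x)$, and assume $r\leq1$ and $R\geq R_1$. Let $Y_\ell$ be the set of $x$ such that $\lfloor|\gamma(x)|\rfloor=\ell$ and $\gamma(x)U^+$ meets $B(y,r)$. By (S1), almost every point of $Y_\ell$ is at visual distance $O(e^{-\ell})$ from $B(y,r)$. So the sets $Y_\ell$ with $e^{-\ell}<r$ lie in $B(y,O(r))$, and together they contribute $O(Ar^{s'})$ to $\nu'(B(y,r))$.

Let $e^{-\ell}\geq r$ and $\rho=\max\{r,e^{-2\ell}\}$. Move $y$ to $0\in N$ by an element of $K$. By the group law, $Y_\ell$ lies in a box $|v|\ll e^{-\ell}$, $|z|\ll\rho$. It is therefore covered by one ball of radius $O(e^{-\ell})$, and also by $O((e^{-\ell}/\rho)^p)$ balls of radius $\rho$. (For bounded $\ell$ these two covering statements are trivial.) Hence
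$$\nu(Y_\ell)\ll A(e^{-\ell}/\rho)^{\min\{p,s'\}}\rho^{s'}.$$
We have $\min\{p,s'\}-\sigma\leq2\eps p$ and $1\leq e^{-\ell}/\rho\leq1/r$. By Lemma \ref{translate}, the contribution of $Y_\ell$ is $\ll Ar^{s'-2\eps p}$. There are at most $1+\log(1/r)$ such values of $\ell$, and $s'-2\eps p>s$.
\end{proof}

\subsection{Spreading a measure over the semigroup}
The next proposition is where the past of an orbit is used.

\begin{proposition}\label{spread}
For $m$ in an infinite set of positive integers, let $\nu_m$ be a probability measure on $U^+$ with
$$I_s(\nu_m)\leq e^{(\delta-\chi(s'))Tm}.$$
Then the measures $\bar\nu_m=|S|^{-m}\sum_{w\in S^m}w\nu_m$ form an $s$-tight family and converge weakly to $\mu$.
\end{proposition}
\begin{proof}
The convergence holds because $\bar\nu_m(wU^+)=\mu(wU^+)=|S|^{-m}$ for $w\in S^m$.

Let $\xi$ have law $\mu^-$, let $x$ have law $\nu_m$, and let $g_1,\dots,g_m$ be uniform in $S$, all independent. For $0\leq k\leq m$ put
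$$w_k=g_1\cdots g_k,\qquad\xi_k=w_k^{-1}\xi,\qquad x_k=g_{k+1}\cdots g_mx.$$
Then $x_0=w_kx_k$ has law $\bar\nu_m$. The point $\xi_k$ has law $\mu^-$ and is independent of $(g_{k+1},\dots,g_m,x)$. For $A\geq1$, let $\mathcal G_k$ be the event $Q^-(x_k,\xi_k)\leq Ae^{\eps Tk}$, and let $\mathcal G=\bigcap_k\mathcal G_k$. By (\ref{tail}), the event $\mathcal G$ has probability $1-O(A^{-c})$.

Condition on $(g_{k+1},\dots,g_m,x)$, fix $y\in U^+\setminus\{x_k\}$, and put
$$\Theta=|\pi_{\xi_k}x_k-\pi_{\xi_k}y|\big/|x_k-y|.$$
By (\ref{dist2}),
$$|x_0-w_ky|\gg e^{-Tk}(\Theta+e^{-Tk})|x_k-y|.$$
By Lemma \ref{sym}, the values of $\xi_k$ for which $\Theta\leq r$ are mapped by $\pi_{x_k}$ into a set of diameter $O(r)$. So by (\ref{tube}) the event $\mathcal G_k\cap\{\Theta\leq r\}$ has conditional probability $\ll Ae^{\eps Tk}r^\sigma$. We sum over dyadic $r\in[e^{-Tk},1]$. Since $s<\delta$, we have $s+\max\{s-\sigma,0\}\leq\chi(s)+2\eps p$. Therefore
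\begin{equation}\label{kauf}
\mathbb E\big[\mathbf 1_{\mathcal G_k}|x_0-w_ky|^{-s}\,\big|\,g_{k+1},\dots,g_m,x\big]\ll A(k+1)e^{(\chi(s)+\eps+2\eps p)Tk}|x_k-y|^{-s}.
\end{equation}

Let $\nu^{(k)}$ be the law of $x_k$. Sorting the words in the definition of $\bar\nu_m$ by the length of their common initial word with $w_m$, we get
$$\mathcal U_s\bar\nu_m(x_0)=\sum_{k<m}|S|^{-k}\int_{y\notin g_{k+1}U^+}\frac{d\nu^{(k)}(y)}{|x_0-w_ky|^s}+|S|^{-m}\int\frac{d\nu_m(y)}{|x_0-w_my|^s}.$$
In the terms with $k<m$ we have $|x_k-y|\gg1$, by Proposition \ref{schottky}(3). Put $\kappa=\delta-\chi(s)-\eps(\delta+2p+1)$. By (\ref{small}) we have $\kappa>\delta-\chi(s')>0$. So (\ref{kauf}) gives
$$\mathbb E[\mathbf 1_{\mathcal G}\,\mathcal U_s\bar\nu_m(x_0)]\ll A\sum_{k<m}(k+1)e^{-\kappa Tk}+A(m+1)e^{-\kappa Tm}I_s(\nu_m)\ll A.$$
Hence $\bar\nu_m\{\mathcal U_s\bar\nu_m>A^2\}\ll A^{-c}+A^{-1}$ uniformly in $m$, and the family is $s$-tight.
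\end{proof}

\section{Proof of Theorem \ref{bdry}}\label{pf1}
\begin{proof}[Proof of the upper bound]
Let $s>s(E)$. For $n\leq|\gamma|<n+1$ with $n$ large, (S2) and Lemma \ref{cartan} give
$$\cH^s_\infty(O_R(\gamma)\cap\gamma E_{|\gamma|}\cap\Lambda_c)\ll e^{-\chi(s)n}\cH_\infty^s(E_n\cap\Lambda_c).$$
There are at most $e^{(\delta+o(1))n}$ such $\gamma$. The function $\chi$ is strictly increasing, and the content is nonincreasing in $s$. So the sum of these bounds over all $\gamma$ converges, and $\cH^s_\infty(W_R(E))=0$.
\end{proof}

By (S3), there is a finite set $F\subset\Gamma$ such that the sets $f^{-1}U^+$ $(f\in F)$ cover $\partial X$. Put $C_F=\max_{f\in F}|f|$ and $R_0=R_1+C_F$. Let $\gamma$ be admissible, $w\in\mathcal S$ and $f\in F$. By Lemma \ref{semi} and the monotonicity of the target,
\begin{equation}\label{hit}
\gamma w(U^+\cap fE_n)\subset W^j_{R_0}(E)\qquad\text{if }j\leq|\gamma wf|\leq n.
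\end{equation}

Fix $s>0$. Call a probability measure \emph{good} if its support is contained in $\Lambda_c$ and it is $s'$-tight for some $s'>s$.

\begin{lemma}\label{step}
Let $s<s(E)$ and $j\geq1$. Let $\nu$ be a good measure with support in an open set $\Omega$, and suppose that $\mathcal C_s(\nu)>c_0$. Then there is a good measure $\nu'$ with support in $\Omega\cap W^j_{R_0}(E)$ and $\mathcal C_s(\nu')>c_0$.
\end{lemma}
\begin{proof}
Choose $s<s_1<s_2<s_3<s(E)$ such that $\nu$ is $s_2$-tight. Choose $\eps,T,S$ so that (\ref{small}) holds for the pair $(s_1,s_2)$.

\emph{We first replace $\nu$ by a finite combination of translates of $\mu$.} By (S4) and (S1), for each $k\geq2$ there is a Borel choice of admissible elements $\gamma_k(x)$, for $x\in\operatorname{supp}\nu$, with
$$x\in O_{R(x)}(\gamma_k(x)),\qquad\gamma_k(x)U^+\subset\Omega\cap B(x,1/k).$$
Choose a set $Y_k$ with $\nu(Y_k)\geq1-1/k$ on which $\gamma_k$ takes finitely many values. The measures
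$$\frac1{\nu(Y_k)}\int_{Y_k}\gamma_k(x)\mu\,d\nu(x)$$
converge weakly to $\nu$. They form an $s_1$-tight family. Indeed, after discarding a small mass of $\nu$ we may assume that $R(x)$ is bounded and that $\nu(B(y,r))\ll r^{s_2}$, and then Proposition \ref{smear} applies uniformly in $k$. By Lemma \ref{cap}, there is a finite convex combination $\sum_\gamma c_\gamma\gamma\mu$ with $\mathcal C_s>c_0$, in which each $\gamma$ is admissible and $\gamma U^+\subset\Omega$.

\emph{We now insert the target.} The series defining $s(E)$ diverges at $s_3$. So for infinitely many $n$,
$$\cH^{s_3}_\infty(E_n\cap\Lambda_c)\geq n^{-2}e^{-(\delta-\chi(s_3))n}.$$
Take the measure on $E_n\cap\Lambda_c$ given by Theorem \ref{gmt}(1). Restrict it to a set $f^{-1}U^+$ of mass at least $1/|F|$, normalize it, and apply $f$. We obtain a probability measure with compact support in $U^+\cap fE_n\cap\Lambda_c$, whose $s_1$-energy is $\ll n^2e^{(\delta-\chi(s_3))n}$. Let $m$ be the largest integer with $Tm+C_F+\max|\gamma|\leq n$, the maximum being over the finite combination, and call this measure $\nu_m$. For large $n$ we have
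$$I_{s_1}(\nu_m)\leq e^{(\delta-\chi(s_2))Tm}.$$

By Proposition \ref{spread}, the measures $\sum c_\gamma\gamma\bar\nu_m$ form an $s_1$-tight family and converge to $\sum c_\gamma\gamma\mu$. In particular they are good. For large $m$ they satisfy $\mathcal C_s>c_0$ by Lemma \ref{cap}, and they are supported in $\Omega\cap W^j_{R_0}(E)$ by (\ref{hit}).
\end{proof}

\begin{proof}[Proof of the lower bound]
Since $\Lambda_c$ is dense in $\Lambda$, (S4) and (S1) give admissible elements $\gamma$, with $|\gamma|$ arbitrarily large, such that $\gamma U^+\subset\Omega$. For each $n$, one of the sets $U^+\cap fE^i_n$ $(f\in F)$ meets $\Lambda$. So (\ref{hit}), with $w$ the identity, shows that $W^j_{R_0}(E^i)\cap\Lambda$ is dense in $\Lambda$. By Baire's theorem, $\Omega\cap\bigcap_iW_{R_0}(E^i)$ is nonempty.

Now let $0<s<s(E^i)$ for all $i$. Then $s<s_\Gamma$, so by Lemma \ref{translate} there is a good measure $\nu_0=\gamma\mu$ supported in $\Omega_0=\Omega$. Fix $0<c_0<\mathcal C_s(\nu_0)$, and a sequence $(i_j)$ in which each index occurs infinitely often. Applying Lemma \ref{step} repeatedly, we find good measures $\nu_j$ and open sets $\Omega_j$ with
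$$\operatorname{supp}\nu_j\subset\Omega_j,\qquad\overline{\Omega_j}\subset\Omega_{j-1}\cap W^j_{R_0}(E^{i_j}),\qquad\mathcal C_s(\nu_j)>c_0.$$
A weak limit point $\nu$ of $(\nu_j)$ is supported in $\bigcap_j\overline{\Omega_j}\subset\Omega\cap\bigcap_iW_{R_0}(E^i)$. By upper semicontinuity $\mathcal C_s(\nu)\geq c_0$, so this set has positive $\cH^s$-measure.
\end{proof}

\section{Proof of Theorem \ref{cusp}}\label{pf2}
After conjugating by an element of $K$, we may assume that the parabolic point is $\infty$. For $0<u\leq1$ put
$$D_u=\{\infty\}\cup\{h\in N:\|h\|>1/u\}.$$
The main task is to estimate the content of $D_u\cap\Lambda_c$.

We have $N_P=\{(v,z+\phi v):v\in V,\ z\in Z\}$ for a linear map $\phi:V\to\fz$. Since $[V,V]\subset Z$, the space $N_0=V\oplus Z$ is a subgroup of $N$. With $\jmath_u(v,z)=(v,z+u\phi v)$ we have $\Delta_uN_P=\jmath_uN_0$. By (\ref{inv}) and homogeneity, the set $v(\iota(N_0\setminus\{0\}))$ agrees, apart from the origin, with $\{tv+J_zv:t>0,\ v\in V,\ z\in Z\}$. So it has dimension $k_*$, and $k_*$ is the maximal rank of $v\circ\iota$ on $N_0\setminus\{0\}$.

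\begin{proposition}\label{content}
For $s>0$ we have $\cH^s_\infty(D_u\cap\Lambda_c)\ll u^{\psi(s)}$. If $s<s'<s_\Gamma$ and $u$ is small, then $\cH^s_\infty(D_u\cap\Lambda_c)\gg u^{\psi(s')}$.
\end{proposition}
\begin{proof}
The map $\iota$ preserves the chordal distance and sends $D_u$ into a bounded part of $N$. We may therefore apply $\iota=\Delta_u\iota\Delta_u$ and use the Euclidean distance.

\emph{Upper bound.} Since $\psi(s)>0$, it suffices to treat the shell $\Lambda_u=\Lambda\cap\{1/u\leq\|h\|\leq2/u\}$ for small $u$. By Theorem \ref{par}, the set $\Delta_u\Lambda_u$ is at Cygan distance $O(u)$ from $\jmath_uN_0$, and hence at Euclidean distance $O(u)$ from $N_0$. It lies in $\{1\leq\|h\|\leq2\}$, and near this set $\iota$ is Lipschitz for both distances. Put $Y=\iota\Delta_u\Lambda_u$. We cover $\iota\Lambda_u=\Delta_uY$ in four ways.
\begin{enumerate}
\item One ball of radius $O(u)$ suffices.
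\item The set $v(Y)$ is within $O(u)$ of a fixed bounded semialgebraic set of dimension $k_*$, so it is covered by $O(u^{-k_*})$ balls of radius $u$. Hence $O(u^{-k_*})$ balls of radius $u^2$ cover $\Delta_uY$.
\item The set $Y$ is covered by $O(u^{-k_1-k_2})$ Euclidean balls of radius $u$. Hence $O(u^{-p-k_1-k_2})$ balls of radius $u^3$ cover $\Delta_uY$.
\item The Cygan ball of radius $L\geq1$ in $N_P$ has Haar measure $\ll L^{k_1+2k_2}$. So $Y$ is covered by $O(u^{-k_1-2k_2})$ Cygan balls of radius $u$. Hence $O(u^{-2p-k_1-2k_2})$ balls of radius $u^4$ cover $\Delta_uY$.
\end{enumerate}
These give the four terms in the definition of $\psi$.

\emph{Lower bound.} Choose $h_0\in N_0$ with $\|h_0\|=2$ at which $v\circ\iota|_{N_0}$ has rank $k_*$. For $(y_1,y_2,y_3)\in N_0\times V^\perp\times Z^\perp$, with the complements taken in $\fv$ and $\fz$, put
$$\Psi_u(y_1,y_2,y_3)=\jmath_u(y_1)\cdot(y_2,y_3).$$
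For small $u\geq0$, this is a diffeomorphism on a fixed neighbourhood of $(h_0,0,0)$. Let $\nu$ be the image under $\Delta_{1/u}\Psi_u$ of normalized Lebesgue measure on
$$|y_1-h_0|\leq c,\qquad|y_2|\leq u,\qquad|y_3|\leq u^2,$$
where $c$ is a small constant. This box has volume $\sim u^{p-k_1+2(q-k_2)}$. We claim that, for every ball $B$ of radius $r$,
\begin{equation}\label{frost}
\nu(B)\ll r^tu^{-\psi(t)}\qquad(0\leq t\leq p+q).
\end{equation}

Regard the coordinates $v,z$ of $\iota\Psi_u(y)$ as functions of $y$. On the preimage of $B$, the function $v$ varies by $O(r/u)$ and $z$ varies by $O(r/u^2)$. At $u=0$ and $y=(h_0,0,0)$, the differential $dv$ has rank $k_*$ on $\ker(dy_2,dy_3)$. It is onto on $\ker dy_3$, because the image of this subspace under $d\Psi_0$ contains the horizontal space, and $\iota$ preserves the horizontal distribution. Put $j=k_*-k_1$. Then $(dv,dy_3)$ has rank $p+q-k_2$, and $(dv,dy_2,dy_3)$ has rank $p+q-k_2+j$. In particular $0\leq j\leq k_2$.

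It follows that each row below, with a suitable choice of components, is a coordinate system on a fixed neighbourhood of $(h_0,0,0)$, uniformly for small $u$. Multiplying the ranges of the coordinates and dividing by the volume of the box gives the stated bound for $\nu(B)$.
\begin{center}
\begin{tabular}{l|l|l}
coordinates & bound & $t$\\ \hline
$y_2$, $y_3$, $k_*$ of $v$, $k_2-j$ of $y_1$ & $(r/u)^{k_*}$ & $k_*$\\
$v$, $y_3$, $j$ of $y_2$, $k_2-j$ of $z$ & $u^{k_1-p+j}(r/u)^p(r/u^2)^{k_2-j}$ & $p+k_2-j$\\
$v$, $y_3$, $k_2$ of $z$ & $u^{k_1-p}(r/u)^p(r/u^2)^{k_2}$ & $p+k_2$\\
$v$, $z$ & $u^{k_1-p+2k_2-2q}(r/u)^p(r/u^2)^q$ & $p+q$
\end{tabular}
\end{center}
The function $\psi$ is affine, with slopes $1,2,3,4$, between consecutive points of
$$0\leq k_*\leq p+k_2-j\leq p+k_2\leq p+q.$$
Each bound in the table equals $r^tu^{-\psi(t)}$ for the listed $t$, and (\ref{frost}) is trivial for $t=0$. Taking weighted geometric means proves (\ref{frost}).

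Every point $x$ in the support of $\nu$ satisfies $\|x\|\geq3/(2u)$ and lies at bounded Cygan distance from $N_P$. So $x=\gamma h$ with $\gamma\in P$ and $h$ in a fixed compact subset of $N$; we choose $\gamma$ as a Borel function of $x$. As $u\to0$, we have $|\gamma|\to\infty$ and $\gamma^-\to\infty$, uniformly in $x$. Fix $f\in\Gamma$ with $f^{-1}\infty\in\operatorname{int}U^-$. For small $u$, the element $\gamma f$ is admissible, and by (S2) we have $x\in O_R(\gamma f)$ for a fixed $R$. The set $fU^+$ is a compact subset of $N$, so $\gamma fU^+\subset D_u$.

We apply Proposition \ref{smear}, using (\ref{frost}) with $t=s'$; note that $s'<s_\Gamma\leq p+q$ because $\delta\leq p+2q$. It gives a measure of mass at least $1/2$ on $D_u\cap\Lambda_c$, for which balls of radius $r$ have mass $\ll u^{-\psi(s')}r^s$. This proves the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cusp}]
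Put $\tau=\theta/(1-\theta)$ and $E^\theta_t=D_{e^{-\tau t}}$. The number $s_\theta$ is the solution of $\delta-\chi(s)=\tau\psi(s)$. It lies in $(0,s_\Gamma)$, and it is continuous and strictly decreasing in $\theta$. Proposition \ref{content} gives $s(E^\theta)=s_\theta$.

The speed depends only on $x=\ed(g)$, and we write it as $\vartheta(x)$. We claim that, for large $R$ and all $\theta$,
\begin{equation}\label{sand}
W_R(E^\theta)\subset\{\vartheta\geq\theta\},\qquad\{\vartheta>\theta\}\subset W_R(E^\theta)\cup\Gamma\infty.
\end{equation}
A ray which starts at bounded distance from $o$ and ends at $h\in N$, with $\|h\|$ large, reaches its greatest depth $\log\|h\|+O(1)$ in $H$ at time $\log\|h\|+O(1)$. Let $x\in O_R(\gamma)\cap\gamma E^\theta_{|\gamma|}$. Then at time $(1+\tau)|\gamma|$ the ray $[o,x)$ has depth at least $\tau|\gamma|-O(1)$. This gives the first inclusion.

Conversely, let $x\notin\Gamma\infty$ and $\vartheta(x)>\theta'>\theta$. The ray $[o,x)$ enters infinitely many translates of $H$, so $x\in\Lambda$. At arbitrarily large times $t$ it has depth at least $\theta't$ in one of them. It entered this horoball no later than $(1-\theta')t$. By Theorem \ref{par}, the entry point is at bounded distance from some $\gamma o$, where the horoball is $\gamma H$. Hence $x\in O_R(\gamma)$ for a fixed $R$, and
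$$|\gamma|\leq(1-\theta')t+O(1),\qquad\log\|\gamma^{-1}x\|\geq\theta't-O(1).$$
Since $\theta'>\tau(1-\theta')$, we get $\gamma^{-1}x\in E^\theta_{|\gamma|}$ for large $t$. Infinitely many $\gamma$ occur, because $\|\gamma^{-1}x\|\to\infty$. This proves (\ref{sand}).

By (\ref{sand}) and Theorem \ref{bdry}(1), we have $\dim_H\{\vartheta\geq\theta\}\leq s_{\theta'}$ for all $\theta'<\theta$. So $\dim_H\{\vartheta\geq\theta\}\leq s_\theta$. Applying this to larger speeds shows that $\{\vartheta>\theta\}$ is a countable union of sets of dimension less than $s_\theta$. Hence it is $\cH^{s_\theta}$-null.

Now take a strictly increasing sequence $\theta_i\to\theta$. Then $s_\theta<s(E^{\theta_i})$ for every $i$. By Theorem \ref{bdry}(2) and (\ref{sand}), the set $\Omega\cap\{\vartheta\geq\theta\}$ has positive $\cH^{s_\theta}$-measure for every open $\Omega$ meeting $\Lambda$. The same is then true of $\Omega\cap\{\vartheta=\theta\}$. Thus both sets have dimension $s_\theta$ in $\partial X$. Passing to $G/\Gamma$ adds $d_0$, as in section \ref{re}.
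\end{proof}

\section{Lattices and Diophantine approximation in Heisenberg groups}\label{pf3}
A non-uniform lattice is Zariski dense and geometrically finite. It has finitely many cusps, $\Lambda=\partial X$, $\delta=p+2q$, and $N_P=N$ for each cusp \cite{GR}. So $k_*=k_1=p$ and $k_2=q$, and $\psi=\chi$ on $[0,p+q]$. The equation of Theorem \ref{cusp} becomes $\chi(s)=(1-\theta)(p+2q)$, which gives
\begin{equation}\label{lat}
s_\theta=\min\Big\{(1-\theta)(p+2q),\ \Big(1-\frac\theta2\Big)p+(1-\theta)q\Big\}.
\end{equation}
Let $\bar\vartheta$ be the maximum of the speeds in the different cusps. The last two paragraphs of section \ref{pf2} show that the subsets $\{\bar\vartheta\geq\theta\}$ and $\{\bar\vartheta=\theta\}$ of $\partial X$ have dimension (\ref{lat}) in every nonempty open set.

\begin{proof}[Proof of Theorem \ref{lattice}]
Deep in a cusp, the shortest elements of the stabilizer of $g\Gamma$ lie in the centre of the horospherical group; see \cite{GR} and \cite[Lemmas 4.5, 6.3 and 6.4]{Z}. So the injectivity radius at $g\Gamma$ is $\sim e^{-2\dep(g^{-1}o)}$, where the depth is maximized over the cusps. It follows that
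$$\{\bar\vartheta>\beta/2\}\subset S_\beta^c\subset\{\bar\vartheta\geq\beta/2\}.$$
The result follows from (\ref{lat}) and its continuity in $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{heis}]
Take $G=\SU(n,1)$, realized by the form $-2\Re(z_0\bar z_1)+|z_2|^2+\dots+|z_n|^2$, and let $\Gamma$ be its group of matrices over $\mathbb Z[i]$. Here $p=2n-2$ and $q=1$. The Heisenberg group is $\partial X\setminus\{\infty\}$, and its rational points are the parabolic points in it. The distance between the horoballs at $\infty$ and at a rational point $r$ is $\log h(r)+O(1)$; see \cite[section 3]{HP}.

Consequently, the geodesic from $\infty$ to an irrational point $x$ reaches its greatest depth in the horoball at $r$ at time $-\log d_{\rm Cyg}(x,r)+O(1)$. This depth is
$$\max\{0,-\log d_{\rm Cyg}(x,r)-\log h(r)\}+O(1).$$
So $x$ has approximation exponent $\tau\in(1,\infty]$ if and only if $\bar\vartheta(x)=1-1/\tau$. Substituting $\theta=1-1/\tau$ in (\ref{lat}) gives $\min\{2n/\tau,\,n-1+n/\tau\}$.
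\end{proof}

\end{document}
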